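\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}

\title[Parking functions with prescribed degrees and arrivals]{Parking functions for trees and mappings with prescribed degrees and arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruner and Panholzer found the asymptotic probability that drivers with uniform preferences can all park in a uniform random tree or mapping. We solve this problem when the in-degree of every node and the number of drivers preferring it are prescribed. We first prove an exact formula for the probability that all drivers park and the root stays empty; equivalently, this is the probability that a directed configuration model is a forest. From it we derive an asymptotic equivalent for the probability that all drivers park, valid below, inside and above the critical window, up to the largest feasible load. The degrees and arrivals may be dependent and may have heavy tails. With finite third moments the critical probability is $n^{-1/6}$ times a universal expression in Airy functions, and without them the order changes in an explicit way. As a consequence, the three-phase asymptotics of Bruner and Panholzer extend to conditioned Galton--Watson trees with general independent arrivals.
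\end{abstract}

\maketitle

\section{Introduction}

Konheim and Weiss~\cite{KW} introduced parking functions on a one-way street as a model for hashing with linear probing. Bruner and Panholzer~\cite{BP} moved the model to rooted trees, with edges directed towards the root, and to functional digraphs of mappings. Every node has room for one car. A driver starts at a preferred node, follows the edges, and stops at the first free node; if there is none, the driver fails. For a uniform labelled tree or mapping of size $n$ and $\rho n$ drivers with uniform preferences, they found three phases \cite[Theorem~4.10, Corollary~4.11]{BP}. The probability that all drivers park is asymptotically
\begin{equation}\label{eq:BP}
 \frac{\sqrt{1-2\rho}}{1-\rho}\quad(\rho<\tfrac12),\qquad
 1.297\ldots\cdot n^{-1/6}\quad(\rho=\tfrac12),\qquad
 c_\rho\, n^{-1}\vartheta_\rho^{\,n}\quad(\tfrac12<\rho<1),
\end{equation}
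with explicit constants $c_\rho$ and $\vartheta_\rho<1$.

Explicit results have since been obtained for further special models. Goldschmidt and Przykucki~\cite{GP} gave a probabilistic proof of the first limit in \eqref{eq:BP}, and analogues for plane and binary trees are due to Chen and Goldschmidt~\cite{CG} and Serunjogi~\cite{Se}. Panholzer treated ordered, $d$-ary and $d$-bundled trees by generating functions~\cite{P1}, and studied the number of failing drivers on Cayley trees~\cite{P2}. Contat and Curien~\cite{CC1} coupled parking on Cayley trees with a variant of the Erd\H{o}s--R\'enyi graph. This describes the critical window of that model and reduces \eqref{eq:BP} to Britikov's enumeration of forests~\cite{Br}. For fully parked trees with bounded degrees and arrivals they proved that the counting exponent is universal~\cite{CC2}.

For general models the location of the phase transition is known. Curien and H\'enard~\cite{CH} found it for conditioned Galton--Watson trees with independent arrivals: it is governed by the sign of a quantity $\Theta$ built from the first two moments. Contat~\cite{C1} allowed the arrivals to depend on the degrees. For arrivals with exponential tails she also proved large deviation bounds, which make the probability of success exponentially small when $\Theta<0$. In~\cite{C2} she located the transition for trees with prescribed degrees and arrivals, through a coupling with a directed configuration model. To our knowledge, neither the order of the probability of success at criticality nor its exponential rate above criticality was known in these general settings.

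We determine this probability up to a factor $1+o(1)$ in the setting of~\cite{C2}, where node $i$ has in-degree $d_i$ and is preferred by $a_i$ drivers. We assume that the empirical law of the pairs $(a_i,d_i)$ converges, with its first two moments, to the law of a non-degenerate pair $(\sa,\sd)$. The second moments may be infinite. Our main result, Theorem~\ref{thm:main}, has two cases, which leave no gap between them. Below and inside the critical window the probability is asymptotic to
\[
 \frac1{\gamma_0}\,\E\sqrt{(\Theta-X)_+}\,,
\]
where $\gamma_0$ is an explicit constant and $X$ is an explicit small infinitely divisible random variable. Above the window it is given by a saddle point formula, which remains valid when every node other than a leaf has to be filled. If the third moments converge to finite limits, then $n^{1/3}X$ is asymptotically $\frac32$-stable. This shows that the exponent $\frac16$ in \eqref{eq:BP} is universal, and it gives the Airy transition that was predicted for Cayley trees in~\cite{BP} on the basis of~\cite{BFSS}. Heavier tails give other exponents.

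In Section~\ref{sec:basic} we cut a successful configuration into prime parking functions in the sense of King and Yan~\cite{KY}, and we reprove the part of the couplings of~\cite{CC1,C2} that we need. Section~\ref{sec:exact} contains the new tool, an exact formula for the probability that all drivers park and the root stays empty. Its integrand is essentially a product over the nodes, and this allows estimates that need no moment assumptions. In Section~\ref{sec:asymp} we evaluate the formula asymptotically and remove the condition on the root. In Section~\ref{sec:random} we average over the degrees and arrivals, and obtain the analogue of \eqref{eq:BP} for Galton--Watson trees. Section~\ref{sec:conclusion} lists what remains open.

\section{Basic properties of parking functions with a given profile\label{sec:basic}}

A \emph{profile} is a family $\Pi=(a_i,d_i)_{i\in[n]}$ of pairs of non-negative integers. We call $(a_i,d_i)$ the \emph{type} of node $i$ and put
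\[
 m=\sum_i a_i,\qquad D=\sum_i d_i,\qquad k=n-m-|\{i:(a_i,d_i)=(0,0)\}|.
\]
If $D=n-1$, choose a uniform rooted tree on $[n]$ with in-degrees $d_i$. If $D=n$, choose a uniform mapping with these in-degrees. Let $a_i$ drivers prefer node $i$, and let $p(\Pi)$ be the probability that all of them park. The order of the drivers is irrelevant \cite[Lemma~2.1]{BP}. Thus the number of tree or mapping parking functions with profile $\Pi$ is $p(\Pi)\,D!\,m!/\prod_i d_i!\,a_i!$.

If all drivers park, exactly $k$ nodes of positive in-degree stay empty. Hence $p(\Pi)=0$ if $k<0$. We write $\Pi^+$ for the profile obtained from $\Pi$ by adding one node of type $(0,1)$. This increases $n$, $D$ and $k$ by one.

\subsection{Decomposition into blocks}

We give node $i$ exactly $d_i$ distinguishable \emph{slots} and let every edge end in a slot of its own. This does not change $p(\Pi)$.

We use the following classical count. Suppose that there are $R$ slots, of which $Y$ belong to nodes called sinks and the others belong to $j$ further nodes, where $1\le j\le R$. The number of ways to attach these $j$ nodes to distinct slots without creating a cycle is
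\begin{equation}\label{eq:count}
 Y\,(R-1)!/(R-j)!.
\end{equation}
This is clear for $j=1$. For $j\ge2$, attach the first node, which has $y$ slots, say, and contract the new edge. Induction and the identity $Y(Y+y-1)+(R-Y-y)Y=Y(R-1)$ give \eqref{eq:count}. Summing over the root, we see that $R+1$ nodes with $R$ slots in total form $R!$ trees. Clearly $R$ nodes with $R$ slots form $R!$ mappings.

An \emph{empty block} is a single node with $a_i=0$. An \emph{occupied block} is a rooted tree on some of the nodes which has as many drivers as nodes, and in which the subtree of every non-root node has more drivers than nodes. A \emph{skeleton} is a collection of blocks whose node sets partition $[n]$. For a skeleton, let $R$ be the number of unused slots and let $Y$ be the number of slots of the empty blocks. There are $n-m$ empty blocks, so
\begin{equation}\label{eq:R}
 R=D-m+|\{\text{occupied blocks}\}|,\qquad k\le Y\le R\le D .
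\end{equation}
For every profile with $D\ge\max(m,1)$ we define
\begin{equation}\label{eq:q}
 q(\Pi)=\frac1{D!}\sum_{\text{skeletons}}(R-1)!\,Y .
\end{equation}

\begin{lemma}\label{lem:skeleton}
If $D\in\{n-1,n\}$, then
\begin{equation}\label{eq:p}
 p(\Pi)=\frac1{D!}\sum_{\textup{skeletons}}R!.
\end{equation}
If also $D\ge\max(m,1)$, then $q(\Pi)$ is the probability that all drivers park and that the root of the tree, or some node on each cycle of the mapping, stays empty.
\end{lemma}

\begin{proof}
Suppose that all drivers park, and keep only the edges used by some driver. No cycle is kept, since a driver leaving the node of the cycle that was filled last could never park. In a component with at least two nodes, every node is occupied, no driver leaves the root, and some driver leaves every other node. So the components form a skeleton.

Conversely, complete a skeleton to a tree or mapping in any way. By induction from the leaves of an occupied block, the number of drivers leaving a node is the number of drivers in its subtree minus the size of that subtree. Hence all drivers park, and they use exactly the edges of the skeleton.

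Contracting the blocks shows that there are $R!$ completions. By \eqref{eq:count}, exactly $(R-1)!\,Y$ of them have an empty block at the root, or on every cycle.
\end{proof}

For such $D$, the relations \eqref{eq:R}--\eqref{eq:p} give
\begin{equation}\label{eq:pq}
 p(\Pi)\le \frac Dk\,q(\Pi)\quad(k\ge1),\qquad p(\Pi)\le (D+1)\,q(\Pi^+)\quad(k\ge0).
\end{equation}
For the second bound, use only the skeletons of $\Pi^+$ in which the new node is empty.

\begin{remark}\label{rem:leaves}
A node of type $(0,0)$ or $(1,0)$ is always a block by itself and has no effect on \eqref{eq:p}. So a driver who is alone at a leaf may be removed without changing $p(\Pi)$. Also, adding a node of type $(0,0)$ turns a mapping profile into a tree profile with the same value of $p$. This is a counterpart, for profiles, of the relation between trees and mappings in \cite[Theorem~4.4]{BP}.
\end{remark}

\subsection{Relation between parking functions and forests}

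Let $D\ge m$. The \emph{padded profile} is obtained by deleting the nodes of type $(0,0)$ and adding $D-m$ \emph{padding nodes} of type $(1,0)$. It has $D$ drivers, $D$ slots and $D+k$ nodes. A \emph{pairing} is a bijection between its drivers and its slots. Each pair defines an edge between the node of the driver and the node of the slot. We call the pairing \emph{acyclic} if the resulting undirected multigraph is a forest. A uniform pairing is the directed configuration model, and the next lemma is a counting form of the couplings in~\cite{CC1,C2}.

\begin{lemma}\label{lem:forest}
If $D\ge\max(m,1)$, the padded profile has $D!\,q(\Pi)$ acyclic pairings.
\end{lemma}

\begin{proof}
If all $a_i\le1$, the only skeleton has no edges, and the claim is \eqref{eq:count} with $j=R=D$. Otherwise fix $i$ with $a_i\ge2$. In every skeleton, $i$ is attached to a slot of some node $j\ne i$. Contract this edge to a node of type $(a_i+a_j-1,d_i+d_j-1)$. For a fixed slot, this is a bijection onto the skeletons of the contracted profile, and it preserves $R$ and $Y$. In an acyclic pairing, the first driver of $i$ is likewise paired with a slot of some $j\ne i$, and the same contraction applies. Both numbers therefore satisfy the same recurrence, and the claim follows by induction on $m$.
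\end{proof}

\section{Total number of parking functions: an exact formula\label{sec:exact}}

From now on, sums and products over nodes refer to the padded profile unless a range is given. For variables $r$ and $s$ we put
\[
 b_i=s\,a_i+(1-s)\,d_i,\qquad c_i=a_i-d_i,\qquad \ell_i=1+r\,b_i .
\]
Note that $\sum b_i=D$, $\sum c_i=0$ and $\sum(1-b_i)=k$.

\begin{theorem}\label{thm:exact}
For every profile with $D\ge\max(m,1)$,
\[
 q(\Pi)=\frac1D\int_0^1 I(s)\,ds,\qquad
 I(s)=\frac1{2\pi \ii}\oint\frac{\sum_i c_i^2\prod_{j\ne i}\ell_j}{r\,(1+r)^D}\,dr ,
\]
where the contour is a positively oriented circle enclosing $0$ and $-1$. Equivalently, if $e_j$ is the $j$-th elementary symmetric polynomial, then
\[
 q(\Pi)=\frac1D\sum_i c_i^2\sum_{j\ge D}(-1)^{j-D}\binom{j-1}{D-1}\int_0^1 e_j\big((b_l)_{l\ne i}\big)\,ds .
\]
\end{theorem}

\begin{proof}
The second formula follows from the first by expanding the products. Write
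\[
 \cI_D(P)=\int_0^1\frac1{2\pi\ii}\oint\frac{P(r,s)}{r(1+r)^D}\,dr\,ds .
\]
By Lemma~\ref{lem:forest} it suffices to show that a profile with $m=D\ge1$ has $(D-1)!\,\cI_D(\sum_i c_i^2\prod_{j\ne i}\ell_j)$ acyclic pairings. We use induction on $D$. Nodes of type $(0,0)$ affect neither side, so we discard them.

If no node has $a_i+d_i=1$, there are at most $D$ nodes. Then no pairing is acyclic. The integral also vanishes, because the integrand is $O(r^{-2})$ at infinity. For $D=1$ the only other profile consists of the types $(1,0)$ and $(0,1)$, and $\cI_1(2+r)=1$.

Now let $D\ge2$. Both sides are invariant under exchanging all $a_i$ with the $d_i$ and $s$ with $1-s$. So we may assume that there is a node of type $(1,0)$. Let $j$ run over the other nodes and put
\[
 G=\prod_j\ell_j,\qquad G_j=G/\ell_j,\qquad U=\sum_j c_j^2G_j .
\]
The claimed number is $(D-1)!\,\cI_D(G+(1+rs)U)$. Integration by parts in $r$ gives $(D-1)\cI_D(P)=\cI_{D-1}(\partial_rP-P/r)$. Since $1+rs=(1+r)-r(1-s)$, the claimed number equals $(D-2)!\,\cI_{D-1}(P_0)$, where
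\[
 P_0=\partial_rG-G/r+(D-1)U-(1-s)\,r\,\partial_rU .
\]

To count acyclic pairings, pair the driver of the distinguished node with one of the $d_j$ slots of a node $j$, and delete the distinguished node and this slot. This replaces $c_j$ by $c_j+1$ and $\ell_j$ by $\ell_j-r(1-s)$. We have $(r\partial_r-s\partial_s)\ell_j=rd_j$. By induction, the number of acyclic pairings is therefore $(D-2)!\,\cI_{D-1}(P_1)$, where
\[
 P_1=DU+\sum_j d_j(2c_j+1)G_j-(1-s)(r\partial_r-s\partial_s)U .
\]
From $\sum_jc_j=-1$ and $rb_jG_j=G-G_j$ we get
\[
 sU+\sum_jd_jc_jG_j=\sum_jc_jb_jG_j=-\frac Gr-\frac{\partial_sG}{r^2},\qquad
 \sum_jd_jG_j=\partial_rG-\frac sr\,\partial_sG .
\]
It follows that
\[
 P_1-P_0=\partial_s\Big(s(1-s)U-\frac{sG}r-\frac{2G}{r^2}\Big).
\]
The degree of $G$ in $r$ is at most $D$ for $s=0$ and at most $D-1$ for $s=1$. At both endpoints the bracket is thus $O(r^{D-2})$, and its quotient by $r(1+r)^{D-1}$ has contour integral zero. Hence $\cI_{D-1}(P_1-P_0)=0$.
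\end{proof}

\section{Total number of parking functions: asymptotics for given profiles\label{sec:asymp}}

We call a sequence of profiles with $n\to\infty$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item The type of a uniform node of $[n]$ converges in distribution to a pair $(\sa,\sd)$. The first and second moments of both coordinates converge to those of $\sa$ and $\sd$, where the second moments may be infinite.
\item We have $\E\sd=1$, $\rho:=\E\sa<1$, $\PP(\sa\ge2)>0$ and $\PP(\sd\ge2)>0$.
\end{itemize}
We write $\lambda_{a,d}=\PP(\sa=a,\sd=d)$. By Remark~\ref{rem:leaves}, our results also apply to $\rho=1$, and in particular to $m=n$, whenever $\lambda_{1,0}>0$.

The dependence on $n$ is suppressed, and $n$ is always large. The constants implied by $O$, $\lesssim$ and $\asymp$ may depend on the sequence, and $\kappa$ denotes positive constants. In proofs of asymptotic relations we pass to subsequences freely. Many lower bounds come from the $D-m\asymp n$ padding nodes, for which $b_i=s$ and $c_i=1$.

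\subsection{The saddle point}

We put
\begin{gather*}
 A=\frac1D\sum a_i(a_i-1),\qquad B=\frac1D\sum d_i(d_i-1),\qquad C=\frac1D\sum a_id_i,\\
 \Theta=(1-C)_+^2-AB,\qquad S=\sum c_i^2,\qquad L=\Big(\sum(a_i+d_i)^3\Big)^{1/3}.
\end{gather*}
Here $\Theta$ is the parameter of~\cite{CH,C1,C2}. For $r\ge0$ and $0\le s\le1$ let
\[
 h(r,s)=\sum\log\ell_i-D\log(1+r),\qquad H(s)=\inf_{r\ge0}h(r,s),\qquad \hat S=\sum\frac{c_i^2}{\ell_i}.
\]
Subscripts $r$ and $s$ denote partial derivatives. We have
\begin{equation}\label{eq:g}
 h_r=\frac{r\,g}{(1+r)^2},\qquad
 g(r,s):=k-\sum\frac{(1-b_i)^2}{\ell_i}=V(s)+\sum\frac{rb_i(1-b_i)^2}{\ell_i},
\end{equation}
where
\[
 V(s)=\sum b_i(1-b_i)=D\big(2(1-C)s(1-s)-As^2-B(1-s)^2\big).
\]
In particular $g_r=\sum b_i(1-b_i)^2/\ell_i^2\ge0$. Let $v=\max_{[0,1]}V$. If $C\ge1$, then $-v\gtrsim n$. If $C<1$, then
\begin{equation}\label{eq:V}
 V(s)=v-S(s-s_0)^2,\qquad v=\frac{D^2\Theta}S,\qquad s_0=\frac{B+1-C}{A+B+2-2C}.
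\end{equation}
In both cases $v$ has the sign of $\Theta$.

\begin{lemma}\label{lem:saddle}
Consider a regular sequence with $k\ge1$. The function $h$ has a critical point $(r_*,s_*)$ in $(0,\infty)\times(0,1)$ if and only if $\Theta<0$. In that case the point is unique, $s_*$ stays away from $0$ and $1$, and
\begin{equation}\label{eq:rstar}
 k\asymp\frac n{1+r_*},\qquad \frac{n\,r_*}{1+r_*}\lesssim -v\le -V(s_*)\le r_*L^3 .
\end{equation}
If moreover $r_*\to0$, then $\sa$ and $\sd$ have finite variance and $\Theta\to0$.
\end{lemma}

\begin{proof}
Let $\Theta<0$. For $0<s<1$ the function $g(\cdot,s)$ increases strictly from $V(s)<0$ to $k>0$. Its only zero is the point where $h(\cdot,s)$ is minimal. So $H$ is smooth on $(0,1)$, with $H''=h_{ss}-h_{rs}^2/h_{rr}<0$. It is upper semicontinuous on $[0,1]$. Also $H(0)=H(1)=-\infty$, because fewer than $D$ nodes have $d_i>0$ and fewer than $D$ have $a_i>0$. Hence $H$, and with it $h$, has exactly one critical point.

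Now let $(r_*,s_*)$ be any critical point, and put $\xi=r_*s_*$ and $\eta=r_*(1-s_*)$. There $\ell_i=1+a_i\xi+d_i\eta$, and $h_r=h_s=0$ gives
\begin{equation}\label{eq:saddle}
 \sum\frac{a_i}{\ell_i}=\sum\frac{d_i}{\ell_i}=\frac D{1+r_*}=\sum\frac1{\ell_i}-k .
\end{equation}
Expanding $D=\sum d_i\ell_i/\ell_i$, we find
\[
 \xi\sum\frac{a_id_i}{\ell_i}+\eta\sum\frac{d_i(d_i-1)}{\ell_i}=\frac{\xi D}{1+r_*}.
\]
The second sum is $\gtrsim n/(1+r_*)$, so $\eta\lesssim\xi$. In the same way $\xi\lesssim\eta$. Thus $s_*$ stays away from $0$ and $1$, and $\ell_i\gtrsim1+r_*$ for all $i$. The upper bound on $k$ now follows from \eqref{eq:saddle}. The lower bound follows from $k=\sum(1-b_i)^2/\ell_i$ and the padding nodes.

For any $s\in[0,1]$ let $b_i'=b_i(s)$, while $b_i$ and $\ell_i$ remain evaluated at the critical point. By \eqref{eq:saddle}, $\sum(1-b_i')/\ell_i=k=\sum(1-b_i')$, and hence $\sum(1-b_i')(1-b_i)/\ell_i=k$. With $W_*=r_*g_r(r_*,s_*)$, the Cauchy--Schwarz inequality gives
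\[
 k^2\le\sum(1-b_i')^2\sum\frac{(1-b_i)^2}{\ell_i^2}=(k-V(s))(k-W_*).
\]
Since $k-W_*\le k/\min\ell_i$, we obtain $-V(s)\ge W_*\min\ell_i\gtrsim nr_*/(1+r_*)$. In particular $\Theta<0$. The bound $-V(s_*)\le r_*L^3$ follows from \eqref{eq:g}.

Finally let $r_*\to0$. From $\sum(1-b_i)^2/\ell_i=k\le n$ and Fatou's lemma, the limiting second moments are finite. The squares are then uniformly integrable, so \eqref{eq:g} gives $V(s_*)=o(n)$. Hence $v=o(n)$ and $\Theta\to0$.
\end{proof}

We keep the notation $\xi,\eta,W_*$ and write $h_*=h(r_*,s_*)$. For $\Theta\ge0$ we set $r_*=\xi=\eta=0$. Then \eqref{eq:saddle} still holds. So does $k\asymp n$, because $A,B\asymp1$ and $k\ge\sum(1-b_i(s_0))^2$.

\subsection{Statement of the results}

Two more definitions are needed. First, for $k\ge1$ let
\[
 \varphi(x)=\frac1n\sum_{i:\,a_i=0<d_i}\frac{1+\eta}{1+d_i\eta}\,x^{d_i},
\]
and define $f>0$ and $\gamma=\gamma(\Pi)$ by
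\[
 \varphi(f)=(1+\eta)\,k/n,\qquad \gamma=\varphi'(f).
\]
By \eqref{eq:saddle} we have $\sum(1-a_i)/\ell_i=k$, so $f\le1$. Since $(1+\eta)k\asymp n$, it follows that $f\asymp\gamma\asymp1$. If $r_*\to0$, then $\gamma$ tends to
\begin{equation}\label{eq:gamma0}
 \gamma_0=\E\big[\sd f_0^{\sd-1};\,\sa=0\big],\qquad\text{where}\quad \E\big[f_0^{\sd};\,\sa=0\big]=1-\rho,\quad f_0\in(0,1].
\end{equation}

Second, for a finite measure $\nu$ on $[0,\infty)$ and $\operatorname{Re}\zeta\ge0$ put
\[
 \phi_\nu(\zeta)=\int\frac{\zeta}{1+x\zeta}\,\nu(dx),\qquad \psi_\nu(\zeta)=\int_0^\zeta t\,\phi_\nu(t)\,dt .
\]
The function $w\mapsto\phi_\nu(\sqrt{2w})$ is a composition of Bernstein functions, and thus a Bernstein function~\cite{SSV}. It is $O(\sqrt w)$, so it has the form $\int(1-e^{-wx})\,M(dx)$. Integrating gives $\psi_\nu(\sqrt{2w})=\int(e^{-wx}-1+wx)\,x^{-1}M(dx)$. By the L\'evy--Khintchine formula there is a centred infinitely divisible random variable $X_\nu$ with
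\[
 \E\,e^{-wX_\nu}=\exp\psi_\nu\big(\sqrt{2w}\big),\qquad \operatorname{Re}w\ge0 .
\]
For a profile with $C<1$ we define
\[
 X=\frac S{D^2}\,X_\nu,\qquad\text{where }\nu=\sum b_i(1-b_i)^2\,\delta_{b_i}\text{ is evaluated at }s=s_0 .
\]

\begin{theorem}\label{thm:main}
For a regular sequence of profiles the following holds.
\begin{enumerate}
\item[$(a)$] If $k\ge1$ and $r_*L=O(1)$, then
\[
 q(\Pi)\sim\E\sqrt{(\Theta-X)_+}\;\asymp\;\sqrt{\Theta_+}+\frac L{\sqrt n}.
\]
\item[$(b)$] If $k\ge1$ and $r_*L\to\infty$, then, with all functions evaluated at $(r_*,s_*)$,
\[
 q(\Pi)\sim\frac{\sqrt{2\pi k}\;k^k}{e^k\,k!}\cdot\frac{\hat S\,e^{h_*}}{D\,r_*\sqrt{h_{rs}^2-h_{rr}h_{ss}}}.
\]
\item[$(c)$] If $k\ge0$ and $D\in\{n-1,n\}$, then the probability that all drivers park satisfies
\[
 p(\Pi)\sim q(\Pi^+)/\gamma(\Pi^+).
\]
\end{enumerate}
\end{theorem}

Every subsequence of the profiles $\Pi^+$ has a further subsequence to which $(a)$ or $(b)$ applies. So the theorem determines $p(\Pi)$ asymptotically for every regular sequence of tree or mapping profiles. We spell out the main cases, writing $A_0=\E[\sa(\sa-1)]$ and $B_0=\E[\sd(\sd-1)]$.

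\begin{coroll}\label{cor:phases}
Consider a regular sequence with $D\in\{n-1,n\}$.
\begin{enumerate}
\item[$(i)$] If $n\Theta/L^2\to\infty$, in particular if $\Theta$ has a positive limit, then $p(\Pi)\sim\sqrt\Theta/\gamma_0$.
\item[$(ii)$] Suppose that the third moments converge to those of $\sa$ and $\sd$, that these are finite, and that $n^{1/3}\Theta\to t\in\mathbb R$. Then
\[
 p(\Pi)\sim\frac{\chi}{\gamma_0}\,\Psi\Big(\frac t{\chi^2}\Big)\,n^{-1/6},
\]
where
\begin{align*}
 \Psi(x)&=\sqrt{2\pi}\;e^{x^3/12}\Big(\frac x2\Ai\Big(\frac{x^2}4\Big)-\Ai'\Big(\frac{x^2}4\Big)\Big),\\
 \chi^3&=\E\big[(\sqrt{B_0}\,\sa+\sqrt{A_0}\,\sd)^3\big]+(1-\rho)B_0^{3/2}-\big(\sqrt{A_0}+\sqrt{B_0}\big)^3 .
\end{align*}
\item[$(iii)$] If $0\le\Theta=O(L^2/n)$, then $p(\Pi)\asymp L/\sqrt n$.
\item[$(iv)$] If $\limsup\Theta<0$ and $k\gtrsim n$, then $p(\Pi)\asymp n^{-1}e^{h_*}$ and $-h_*\asymp n$.
\end{enumerate}
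\end{coroll}

In case $(iii)$ the order is $n^{-1/6}$ exactly when the third moments stay bounded. If instead the $j$-th largest non-zero value of $a_i+d_i$ is of order $(n/j)^\alpha$ with $\frac13<\alpha<\frac12$, the order is $n^{\alpha-1/2}$.

Together with $(a)$ and $(b)$ we prove the following ratio estimate, which is the input for $(c)$.

\begin{lemma}\label{lem:ratio}
Consider a regular sequence with $k\ge1$. Let $\tilde\Pi$ arise from $\Pi$ by adding and deleting a fixed number of nodes of fixed types. Suppose that this leaves $k$ unchanged, or that $k\to\infty$. Then
\[
 \frac{q(\tilde\Pi)}{q(\Pi)}\sim\frac{\prod_{\textup{deleted}}w_{a,d}}{\prod_{\textup{added}}w_{a,d}},\qquad
 w_{a,d}=\frac{(1+r_*)^d(1+\xi)^{a-d}}{1+a\xi+d\eta}.
\]
\end{lemma}

\subsection{Bounds for the contour integral}

Fix $r>0$ and $0<s<1$, and put
\[
 \eps=\frac r{1+r},\qquad \beta_i=\frac{(1+r)b_i}{\ell_i},\qquad W=\sum\beta_i(1-\beta_i).
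\]
Then $0<\beta_i\le1/\eps$, and
\begin{equation}\label{eq:beta}
 1-\beta_i=\frac{1-b_i}{\ell_i},\qquad \sum\beta_i=D+\eps g,\qquad W=\frac g{1+r}+rg_r .
\end{equation}
In Theorem~\ref{thm:exact} we let the integration variable be $z-1$, with $z=(1+r)e^{\ii\theta}$. This gives
\begin{equation}\label{eq:circle}
 I(s)=\frac{e^{h(r,s)}}{2\pi}\int_{-\pi}^{\pi}\frac z{z-1}\,e^{-\ii D\theta}\sum_i\frac{c_i^2}{\ell_i}\prod_{j\ne i}\big(1-\beta_j+\beta_je^{\ii\theta}\big)\,d\theta .
\end{equation}

\begin{lemma}\label{lem:bound}
For every profile with $D\ge m$ and $k\ge1$, the integrand in \eqref{eq:circle} has modulus at most $\sqrt e\,\eps^{-1}\hat S\,e^{-W(1-\cos\theta)}$. Moreover $|I(s)|\lesssim S\,e^{H(s)}$, with an absolute constant.
\end{lemma}

\begin{proof}
For every real $\beta$, also for $\beta>1$,
\[
 |1-\beta+\beta e^{\ii\theta}|^2=1-2\beta(1-\beta)(1-\cos\theta)\le e^{-2\beta(1-\beta)(1-\cos\theta)} .
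\]
Since $\beta_i(1-\beta_i)\le\frac14$, the first claim follows.

The function $g(\cdot,s)$ is non-decreasing with limit $k$, so we can choose $r$ with $r^2g(r,s)=1$. By \eqref{eq:g}, $h(r,s)\le H(s)+\frac12$. By \eqref{eq:beta}, $W\ge r^{-2}(1+r)^{-1}$. If $r\ge1$ we have $\eps\ge\frac12$, and otherwise $\eps^2W\ge\frac18$. In both cases integrating the first bound gives the second.
\end{proof}

Suppose also that $C<1$, and substitute
\[
 s=s_0+u\Lambda/\sqrt S,\qquad \Lambda=\max\big(L,\sqrt{v_+}\big).
\]
For $r\le1/\Lambda$, \eqref{eq:g} and \eqref{eq:V} give $g\le(2-u^2)\Lambda^2$. Hence $h(1/\Lambda,s)\le1-u^2/8$, and, again with absolute constants,
\begin{equation}\label{eq:dom}
 |I(s)|\lesssim S\,e^{-u^2/8},\qquad q(\Pi)\lesssim\Lambda\sqrt S/D .
\end{equation}

\subsection{The region $r_*L=O(1)$\label{ssec:a}}

We prove Theorem~\ref{thm:main}$(a)$. By Lemma~\ref{lem:saddle}, or because $AB\le1$ when $\Theta\ge0$, the limiting second moments are finite and $v\ge-O(L^2)$. Uniform integrability of the squares gives $S\asymp n$ and $L=o(\sqrt n)$. Hence $C<1$, and $s_0$ stays away from $0$ and $1$.

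Consider the measures $\nu^{(s)}=\Lambda^{-3}\sum b_i(1-b_i)^2\delta_{b_i/\Lambda}$ on $[0,1]$. Their mass is at most $(L/\Lambda)^3$, and for $s=s_0$ it is of that order. We may assume that $L/\Lambda$ converges, that $v/\Lambda^2\to\bar v$, and that $\nu^{(s_0)}\to\bar\nu$ weakly. Write $\phi$, $\psi$ and $\bar X$ for $\phi_{\bar\nu}$, $\psi_{\bar\nu}$ and $X_{\bar\nu}$.

For bounded $u$ we also have $\nu^{(s)}\to\bar\nu$. Indeed, either all masses tend to zero, or $s-s_0\to0$, and then we use $|b_i(s)-b_i(s_0)|\le|s-s_0|(a_i+d_i)$. Fix $u$ and put $y=\bar v-u^2$. By \eqref{eq:g},
\begin{equation}\label{eq:glimit}
 \Lambda^{-2}g(\zeta/\Lambda,s)\to y+\phi(\zeta)
\end{equation}
locally uniformly on $\operatorname{Re}\zeta\ge0$. Integrating, we get for $\operatorname{Re}\zeta>0$
\[
 h(e^{\zeta/\Lambda}-1,s)\to F(\zeta):=y\zeta^2/2+\psi(\zeta).
\]
We claim that, for almost every $u$,
\begin{equation}\label{eq:Ilimit}
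 I(s)/S\to\tfrac12\,\PP(\bar X\le y).
\end{equation}

If $y+\phi(\infty)<0$, then $F(\zeta)\to-\infty$ along the real axis. The left side of \eqref{eq:Ilimit} then tends to zero by Lemma~\ref{lem:bound}, and the right side vanishes because $\PP(\bar X\le y)\le e^{F(\zeta)}$.

If $y+\phi(\infty)>0$, choose $\zeta_0>0$ with $y+\phi(\zeta_0)>0$, and use the contour $z=e^{\zeta/\Lambda}$ with $\operatorname{Re}\zeta=\zeta_0$. By \eqref{eq:beta} and \eqref{eq:glimit} we have $W\gtrsim\Lambda^2$, so Lemma~\ref{lem:bound} provides a Gaussian majorant in $\operatorname{Im}\zeta$. For fixed $\zeta$, uniform integrability gives $\sum c_i^2/(1+(z-1)b_i)\sim S$. Thus
\[
 \frac{I(s)}S\to\frac1{2\pi\ii}\int_{\zeta_0-\ii\infty}^{\zeta_0+\ii\infty}e^{F(\zeta)}\,\frac{d\zeta}\zeta .
\]
The substitution $w=\zeta^2/2$ turns the contour into a parabola and $d\zeta/\zeta$ into $dw/(2w)$. We move the parabola to its tangent $\operatorname{Re}w=\zeta_0^2/2$. On this line $e^F=\E\,e^{w(y-\bar X)}$ is bounded. Between the two curves $\operatorname{Re}\zeta\ge\zeta_0$, and so
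\[
 \operatorname{Re}\frac{dF}{dw}=y+\operatorname{Re}\phi(\zeta)\ge y+\phi(\operatorname{Re}\zeta)\ge y+\phi(\zeta_0)>0 .
\]
The horizontal connecting segments at heights $\pm T$ therefore contribute $O(1/T)$. Laplace inversion now gives \eqref{eq:Ilimit} whenever $y$ is not an atom of $\bar X$.

If $\bar\nu\ne0$, the range of $u$ exhausts $\mathbb R$. If $\bar\nu=0$, then $\bar X=0$ and $\bar v=1$, and the range contains $[-1,1]$ because $V(0),V(1)<0$. By \eqref{eq:dom}, \eqref{eq:Ilimit} and dominated convergence,
\begin{equation}\label{eq:qlimit}
 \frac{D}{\Lambda\sqrt S}\,q(\Pi)\to\frac12\int_{\mathbb R}\PP(\bar X\le\bar v-u^2)\,du=\E\sqrt{(\bar v-\bar X)_+}.
\end{equation}
The same limit holds with $\E\sqrt{(\Theta-X)_+}$ in place of $q(\Pi)$. Indeed, the Laplace transform of $D^2X/(S\Lambda^2)$ converges to that of $\bar X$ on $\operatorname{Re}w\ge0$. This gives convergence in distribution and the required uniform integrability.

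It remains to show that the limit is positive. The mean of $\bar X$ under the exponential tilt $e^{-\zeta^2\bar X/2}$ is $-\phi(\zeta)$. So it suffices to find $\zeta\ge0$ with $\bar v+\phi(\zeta)>0$. This is clear if $\bar\nu=0$. Otherwise $\phi$ is strictly increasing, which settles the case $\bar v\ge0$. If $\bar v<0$, then $s_*$ corresponds to a bounded value of $u$ by \eqref{eq:rstar}. So $g(r_*,s_*)=0$ and \eqref{eq:glimit} give $\bar v+\phi(\zeta)\ge0$ at a limit point $\zeta$ of $r_*\Lambda$, and any larger $\zeta$ will do. This proves $(a)$.

For the profile $\tilde\Pi$ of Lemma~\ref{lem:ratio}, the numbers $S$ and $L^3$ and the coefficients of $V$ change by $O(1)$. So \eqref{eq:qlimit} holds for $\tilde\Pi$ with the same $\bar v$ and $\bar\nu$. Since $w_{a,d}\to1$, the lemma holds in this region.\qed

\subsection{The region $r_*L\to\infty$}

We prove Theorem~\ref{thm:main}$(b)$. We use \eqref{eq:circle} with $r=r_*$ for all $s$ near $s_*$, and we may assume that $r\to0$ or $r\gtrsim1$.

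At the saddle point $b_i\asymp a_i+d_i\ge1$ and $\ell_i\gtrsim1+r$. Using $k=\sum(1-b_i)^2/\ell_i$ and the padding nodes, we obtain
\begin{equation}\label{eq:sizes}
 g_r\asymp\sum\frac{b_i^3}{\ell_i^2},\qquad
 \hat S\asymp\sum\frac{b_i^2}{\ell_i}\asymp k,\qquad
 -h_{ss}=\sum\frac{r^2c_i^2}{\ell_i^2}\asymp n\eps^2 .
\end{equation}
Since $\sum c_i=\sum c_i/\ell_i=0$, we have $h_{rs}=\sum c_i/\ell_i^2=r^2\sum c_ib_i^2/\ell_i^2$. The first form for $r\ge1$ and the second for $r\le1$ show that $h_{rs}=O(\eps^2g_r)$. Therefore
\begin{equation}\label{eq:gs}
 g_s=O(W_*),\qquad g_{ss}=-2(1+r)^2\sum c_i^2/\ell_i^3=O(k).
\end{equation}
Next, $W_*=\sum(rb_i/\ell_i)(1-b_i)^2/\ell_i$. Hence $W_*\le k$, with $W_*\asymp k$ if $r\gtrsim1$ and $W_*\sim k$ if $r\to\infty$. Put
\[
 \Xi=\eps^2W_*,\qquad M=\sqrt{(1+r)\Xi}.
\]
If $r\gtrsim1$, then $\Xi\asymp k$ and $M^2\asymp n$. If $r\to0$, we use that $r^2g_r$ increases with $r$, and get
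\[
 \Xi\sim r^3g_r(r,s_*)\ge rL^{-2}g_r(1/L,s_*)\gtrsim rL\to\infty .
\]
In all cases $M\to\infty$ and $M^2\lesssim n\eps^2$. Moreover $\Xi\to\infty$ whenever $k\to\infty$.

\smallskip
\emph{The central part.} Let $J=\{s:n\eps^2(s-s_*)^2\le M\}$. Uniformly on $J$ and in $i$, we have $s-s_*\to0$ and $b_i(s)/b_i(s_*)\to1$. By \eqref{eq:sizes}, the functions $g_r$, $\hat S$ and $h_{ss}$ are asymptotic on $J$ to their values at $s_*$. The bound on $g_{ss}$ also persists. Since $k(s-s_*)^2\lesssim W_*/M$, we get $g=o(W_*)$ from \eqref{eq:gs}, and so $W\sim W_*$ on $J$. We substitute
\[
 \theta=\tau/\sqrt{W_*},\qquad s=s_*+u/\sqrt{-h_{ss}} .
\]
By Lemma~\ref{lem:bound}, the integrand of \eqref{eq:circle}, multiplied by $e^{h(r,s)}$, is
\[
 O\big(\eps^{-1}\hat Se^{h_*}e^{-\kappa(u^2+\tau^2)}\big).
\]
So it suffices to evaluate it for bounded $u$ and $\tau$.

Suppose that $k\to\infty$. Then $\beta_j|\theta|\le|\theta|/\eps=|\tau|/\sqrt\Xi\to0$. Hence $z/(z-1)\sim1/\eps$, and the omitted factor $j=i$ tends to $1$ uniformly. By Taylor's formula and \eqref{eq:beta},
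\[
 \sum\log(1-\beta_j+\beta_je^{\ii\theta})-\ii D\theta
 =\ii\eps g\theta-\tfrac12W\theta^2+O\Big(|\theta|^3\sum\beta_j|1-\beta_j|(1+\beta_j)\Big).
\]
The last sum is $\lesssim(1+r)\sum b_j^3/\ell_j^2\asymp W_*/\eps$, so the error is $O(\Xi^{-1/2})$. By \eqref{eq:gs},
\[
 \eps g\theta=\omega u\tau+O(\Xi^{-1/2}),\qquad \omega:=\frac{\eps g_s}{\sqrt{-W_*h_{ss}}}=O\big(\sqrt{W_*/n}\big)=O(1).
\]
The integral of $\exp(-u^2/2-\tau^2/2+\ii\omega u\tau)$ over the plane is $2\pi/\sqrt{1+\omega^2}$. Thus
\begin{equation}\label{eq:central}
 \int_JI(s)\,ds\sim\frac{\hat S\,e^{h_*}}{\eps\sqrt{-W_*h_{ss}}\,\sqrt{1+\omega^2}}=\frac{\hat S\,e^{h_*}}{r\sqrt{h_{rs}^2-h_{rr}h_{ss}}},
\end{equation}
where we used $W_*=(1+r)^2h_{rr}$ and $\eps g_s=(1+r)h_{rs}$. The first factor in $(b)$ tends to $1$ by Stirling's formula.

Suppose instead that $k$ is constant. Then $r\asymp n$, $\eps\to1$, $W_*\to k$ and $\omega\to0$. On $J$ we have $1-\beta_j=O(1/n)$ uniformly, and $\sum(1-\beta_j)=k-\eps g\to k$. Each product in \eqref{eq:circle} has $D+k-1$ factors, so
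\[
 e^{-\ii D\theta}\prod_{j\ne i}(1-\beta_j+\beta_je^{\ii\theta})\to e^{\ii(k-1)\theta}\exp\big(k(e^{-\ii\theta}-1)\big).
\]
The mean of this limit over $[-\pi,\pi]$ is $e^{-k}k^k/k!$. It takes the place of the Gaussian value $(2\pi k)^{-1/2}$. Hence \eqref{eq:central} holds with the additional factor stated in $(b)$.

\smallskip
\emph{The remaining part.} The padding nodes give $-h_{ss}(r,s)\ge(D-m)\eps^2$ on all of $[0,1]$. So
\[
 H(s)\le h(r,s)\le h_*-\kappa n\eps^2(s-s_*)^2 .
\]
By the second bound of Lemma~\ref{lem:bound}, the integral of $|I|$ outside $J$, divided by the right side of \eqref{eq:central}, is $O((S/\hat S)\sqrt\Xi\,e^{-\kappa M})$. If $r\to0$, then $S/\hat S=O(1)$ by Lemma~\ref{lem:saddle}. Otherwise $S/\hat S=O(n^2)$ and $M^2\asymp n$. In both cases the quotient tends to zero. This proves $(b)$.

\smallskip
For $\tilde\Pi$ we repeat the computation with the same $r$ and the same $J$. The difference $\tilde h-h$ is a fixed finite sum of terms $\pm\log(1+r(sa+(1-s)d))$ and $\pm\log(1+r)$. At $s_*$, the value of $e^{\tilde h-h}$ is the quotient in Lemma~\ref{lem:ratio}. It varies by a factor $1+o(1)$ on $J$, and by a factor at most $(2+r)^{O(1)}=M^{O(1)}$ on $[0,1]$. Furthermore $W$ changes by $O(1)$ and $\hat S$ by a factor $1+o(1)$, so all majorants remain valid. The finitely many additional factors depending on $\theta$ tend to $1$ if $k\to\infty$. If $k$ is constant, their product tends to $e^{\ii(\tilde k-k)\theta}=1$. This completes the proof of Lemma~\ref{lem:ratio}.\qed

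\subsection{Removing the condition on the root}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(c)$]
Since $k\ge0$, the number of nodes with $a_i=0<d_i$ is at least $\sum(a_i-1)_+\gtrsim n$. So we can fix $j\ge1$ with $\lambda_{0,j}>0$. Let $\Pi'$ be $\Pi$ with an additional node $\star$ of type $(0,j)$. We draw a skeleton of $\Pi'$ with probability proportional to $(R-1)!\,Y$. By \eqref{eq:R}, $R\asymp n$.

In the rest of the proof, $k,r_*,s_*,\xi,\eta,\varphi,f,\gamma$ belong to $\Pi^+$. The profile $\Pi'$ has the same $k$, so Lemma~\ref{lem:ratio} compares it with $\Pi^+$. Put
\[
 \sigma=\frac{1+\xi}{1+r_*},\qquad u_d=\frac{1+\eta}{1+d\eta}\quad(d\ge1).
\]
We may assume that $r_*$ converges in $[0,\infty]$, and that $f$ and (if defined) $s_*$ converge. Then $\sigma,u_d,f,\gamma$ have finite positive limits. We use the same letters for the limits. Likewise $\varphi$ also denotes the limiting series $\sum_{d\ge1}\lambda_{0,d}u_dx^d$.

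\smallskip
\emph{Step 1: counting blocks.} The \emph{shape} of a block is obtained by forgetting the labels and keeping the types and slots. Let $\cB$ be the shape of an occupied block with $|\cB|$ nodes and $l=l(\cB)$ unused slots, and let $N_\cB$ be the number of blocks of this shape. We claim that
\begin{equation}\label{eq:blocks}
 \frac{N_\cB}n-w_\cB\Big(\frac Rn\Big)^{l}\to0\quad\text{in probability},\qquad w_\cB:=\lim\prod_{(a,d)\in\cB}\lambda_{a,d}\,w_{a,d}.
\end{equation}
The limit exists: since $\cB$ has as many drivers as nodes, each $w_{a,d}$ in the product may be replaced by $\sigma^{-d}(1+\xi)/(1+a\xi+d\eta)$, which has a finite positive limit.

The skeletons containing a given labelled copy of $\cB$ correspond to the skeletons of the profile without these nodes. This deletion lowers $R$ by $l$ and $D$ by $l+|\cB|-1$, and it preserves $Y$ and $k$. By \eqref{eq:q} and Lemma~\ref{lem:ratio},
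\[
 \E\big[(n/R)^l;\ \text{the copy is a block}\big]\sim n^{1-|\cB|}\prod w_{a,d}.
\]
There are $n^{|\cB|}(\prod\lambda_{a,d}+o(1))$ labelled copies. So the mean of $(N_\cB/n)(n/R)^l$ tends to $w_\cB$. Deleting two disjoint copies shows that its second moment tends to $w_\cB^2$. This proves \eqref{eq:blocks}.

If $k\to\infty$, then $Y\ge k\to\infty$, and the same argument applies to empty blocks of type $(0,d)$ with $d\ge1$. We may also sum \eqref{eq:blocks} over infinitely many shapes when passing to a limit law of $R/n$. Indeed, at most $n/K$ blocks have more than $K$ nodes, and the fraction of nodes with $a_i+d_i>K$ is uniformly small for large $K$.

\smallskip
\emph{Step 2: $R/n\to\sigma f$ in probability.} Let $\varrho$ be a subsequential limit in distribution of $R/n$. Suppose first that $r_*$ is bounded, so that $k\asymp n$. There are exactly $k$ empty blocks with $d\ge1$. Summing \eqref{eq:blocks} over them gives $\varphi(\varrho/\sigma)=\lim(1+\eta)k/n=\varphi(f)$ almost surely. Hence $\varrho=\sigma f$.

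Now suppose that $r_*\to\infty$. Then $k=o(n)$ and $\lambda_{0,0}=1-\rho>0$. By \eqref{eq:saddle}, the limit of $s_*$ is the zero of the strictly decreasing function $s\mapsto\lim n^{-1}\sum c_i/b_i$, and $r_*k/n\to\lim n^{-1}\sum1/b_i-1$. So the limits $\sigma$, $f$ and $w_\cB$ depend on $\lambda$ only. The number of blocks is $R+O(1)$, and $\sum l(\cB)N_\cB\le R$. By \eqref{eq:blocks}, almost surely
\[
 P(\varrho)=\varrho,\quad P'(\varrho)\le1,\qquad\text{where }P(x)=\lambda_{0,0}+\sum_{\cB\text{ occupied}}w_\cB\,x^{l(\cB)} .
\]
The power series $P$ is convex and $P(0)>0$, so at most one number has these two properties. Thus $R/n$ converges to a constant that depends on $\lambda$ only.

To identify the constant, add $\lfloor\delta n\rfloor$ nodes of type $(0,1)$ to $\Pi$. For fixed $\delta>0$ the first case applies. So for the enlarged profile, with its own size and parameters, $R/n-\sigma f\to0$ in probability. This remains true if $\delta=\delta_n$ tends to zero slowly enough. The resulting sequence is regular with limit law $\lambda$ and has $k=o(n)$. Hence the constant is $\sigma f$.

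\smallskip
\emph{Step 3: a switching.} Mark one of the $Y$ slots of the empty blocks uniformly at random, and let $\iota$ be its node. A marked skeleton has probability proportional to $(R-1)!$.

Fix a type $(a_0,d_0)$ with $a_0\ge2$ and $\lambda_{a_0,d_0}>0$. Call a block \emph{special} if it is a path that starts at a node of this type, passes through $a_0-2$ nodes of type $(0,j)$, and ends at a root of some type $(0,d)$. Let $T_d$ count the special blocks with root of type $(0,d)$, and let $T=\sum_d T_d$. The last edge can enter the root through any of its $d$ slots. So Steps 1 and 2 give, in probability,
\[
 T_d/n\to\kappa\,\lambda_{0,d}\,u_d\,d\,f^{d-1},\qquad T/n\to\kappa\gamma,
\]
with the same $\kappa>0$ for all $d$.

If $T>0$, choose a special block uniformly. Redirect its last edge into the marked slot, and mark the slot that has become free. The node $\iota$ becomes the root of a special block, and the old root becomes empty. This operation is an involution and preserves $R$ and $T$. So it preserves probabilities, and
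\[
 \PP(d_\iota=j)=\E[T_j/T;\,T>0]+o(1)\to\lambda_{0,j}\,u_j\,j\,f^{j-1}/\gamma .
\]

\smallskip
\emph{Step 4.} Let $D$ be the number of slots of $\Pi$. The skeletons of $\Pi$ correspond to the skeletons of $\Pi'$ in which $\star$ is empty. By \eqref{eq:q} and \eqref{eq:p},
\[
 \frac{p(\Pi)}{q(\Pi')}=\frac1j\,\E\Big[\frac{(R-j)!\,(D+j)!}{(R-1)!\,D!};\ \iota=\star\Big]\sim\frac nj\,\E\big[(n/R)^{j-1};\ \iota=\star\big].
\]
The nodes of type $(0,j)$ are exchangeable. By Steps 2 and 3 the right side therefore tends to
\[
 \frac{(\sigma f)^{1-j}}{j\,\lambda_{0,j}}\cdot\frac{\lambda_{0,j}\,u_j\,j\,f^{j-1}}\gamma=\frac{u_j\,\sigma^{1-j}}\gamma .
\]
Finally, Lemma~\ref{lem:ratio} gives $q(\Pi')/q(\Pi^+)\sim w_{0,1}/w_{0,j}\to\sigma^{j-1}/u_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:phases}]
In cases $(i)$--$(iii)$ we have $v\ge-o(n)$. So $k=v+\sum(1-b_i(s_0))^2\gtrsim n$, and \eqref{eq:rstar} gives $r_*L=O(1)$. The same holds for $\Pi^+$. By Theorem~\ref{thm:main}$(c)$ and Lemma~\ref{lem:ratio}, $p(\Pi)\sim q(\Pi)/\gamma_0$. Now $(i)$ is the case $\bar\nu=0$ of \eqref{eq:qlimit}, and $(iii)$ is contained in Theorem~\ref{thm:main}$(a)$.

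In case $(ii)$ we have $\max b_i=o(n^{1/3})$, so $\bar\nu$ is a multiple of $\delta_0$. Moreover
\[
 \frac Sn\to\big(\sqrt{A_0}+\sqrt{B_0}\big)^2,\qquad s_0\to\frac{\sqrt{B_0}}{\sqrt{A_0}+\sqrt{B_0}},
\]
and at $s_0$ we have $\sum b_i(1-b_i)^2=\sum b_i^3-D+2v$. Hence $n^{1/3}X$ converges in distribution to $\chi^2X_{\delta_0}$, and \eqref{eq:qlimit} gives the claim with $\Psi(x)=\E\sqrt{(x-X_{\delta_0})_+}$. The two-sided Laplace transform of this function at $w=\zeta^2/2$ is $\frac12\sqrt\pi\,w^{-3/2}e^{\zeta^3/3}$. We invert it, move the contour as in Section~\ref{ssec:a}, and integrate by parts. For large $\zeta_0$ this gives
\[
 \Psi(x)=\frac{\sqrt{2\pi}}{2\pi\ii}\int_{\zeta_0-\ii\infty}^{\zeta_0+\ii\infty}(x+\zeta)\,e^{x\zeta^2/2+\zeta^3/3}\,d\zeta .
\]
The shift $\zeta\mapsto\zeta-x/2$ turns this into the Airy integrals in the statement.

In case $(iv)$, Lemma~\ref{lem:saddle} gives $r_*\asymp1$. Then $g_r\gtrsim n$ on $[0,r_*]\times\{s_*\}$, so $-h_*\asymp n$ by \eqref{eq:g}. The order of $p(\Pi)$ follows from \eqref{eq:sizes}, \eqref{eq:central}, Lemma~\ref{lem:ratio} and Theorem~\ref{thm:main}$(c)$.
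\end{proof}

\section{Total number of parking functions: random profiles\label{sec:random}}

Let $\sa$ and $\sd$ be independent, with joint law $\lambda$, and suppose that $\E\sd=1$, $\rho=\E\sa<1$ and $0<A_0,B_0<\infty$. Put $\Theta_0=(1-\rho)^2-A_0B_0$. Fix $D=n-1$ or $D=n$. We draw $n$ independent types with law $\lambda$ and condition on an event $\cE$, considering only those $n$ for which it has positive probability.
\begin{itemize}
\item In the \emph{free model}, $\cE=\{\sum_{i\le n}d_i=D\}$. For $D=n-1$ this is the conditioned Galton--Watson tree with independent arrivals of~\cite{CH}.
\item In the \emph{fixed model}, $\cE$ also requires $m=\lfloor\rho n\rfloor$, and we assume $\PP(\sa=1)>0$. A Poisson variable $\sa$ gives uniform preference sequences, and a geometric one gives uniform multisets of preferences.
\end{itemize}
Let $p_n=\E[p(\Pi)\mid\cE]$ be the probability that all drivers park.

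For $x,y\in(0,1]$ let $\alpha,\alpha_2$ be the first two factorial moments of the law of $\sa$ tilted by $x^{\sa}$. Let $\delta,\delta_2$ be those of the law of $\sd$ tilted by $y^{\sd}$. We consider the system
\begin{equation}\label{eq:system}
 (1-\alpha)^2\delta^2=\alpha_2\delta_2,\qquad \alpha<\delta,\qquad \xi=\frac{1-\delta}{\delta-\alpha},\qquad \eta=\frac{\xi(1-\alpha)\delta}{\delta_2},
\end{equation}
together with
\begin{equation}\label{eq:closing}
 x(1+\xi)=1\ \text{ (free model)},\qquad \frac{(1+\xi)\alpha/\delta+\eta}{1+\xi+\eta}=\rho\ \text{ (fixed model)}.
\end{equation}
In this section $\xi$ and $\eta$ have the meaning given by \eqref{eq:system}.

\begin{theorem}\label{thm:random}
In both models the following holds.
\begin{enumerate}
\item[$(i)$] If $\Theta_0>0$, then $p_n\to\sqrt{\Theta_0}/\gamma_0$.
\item[$(ii)$] If $\Theta_0=0$ and $\E[\sa^3+\sd^3]<\infty$, then
\[
 p_n\sim\frac{\sqrt{2\pi}}{3^{1/3}\,\Gamma(1/3)}\cdot\frac\chi{\gamma_0}\cdot n^{-1/6}.
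\]
\item[$(iii)$] If $\Theta_0<0$, then \eqref{eq:system}--\eqref{eq:closing} has a solution with $x,y\in(0,1)$, and for some constant $c>0$
\[
 p_n\sim\frac cn\,\Big((1+\xi)\,\E[x^{\sa}]\,\E[\sd\, y^{\sd-1}]\Big)^n\big(x(1+\xi)\big)^{-\lfloor\rho n\rfloor}.
\]
The right side is exponentially small.
\end{enumerate}
\end{theorem}

\begin{remark}
The fixed model with Poisson variables $\sa$ and $\sd$ is the model of~\cite{BP}. There $\Theta_0=1-2\rho$ and $\gamma_0=1-\rho$. For $\rho=\frac12$ we get $\chi=1$, and for $\rho>\frac12$ we get $x=1/(2\rho)$, $y=\frac32-\rho$ and $1+\xi=1/(2-2\rho)$. This recovers \eqref{eq:BP} with $\vartheta_\rho=e^{1-2\rho}(2\rho)^\rho(2-2\rho)^{\rho-1}$; we do not evaluate the constant $c$ here. For Poisson $\sa$ and geometric $\sd$ we find $\Theta_0=1-2\rho-\rho^2$ and $\gamma_0=(1-\rho)^2e^\rho$, which is the case treated in~\cite{CG}.
\end{remark}

\subsection{The region $\Theta_0\ge0$}

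By the local limit theorem, the law of either half of the sample given $\cE$ has a bounded density with respect to its unconditioned law. So weak laws of large numbers and moment bounds for sums remain valid given $\cE$. In particular the hypotheses of Corollary~\ref{cor:phases}$(i)$ hold in probability if $\Theta_0>0$. Hence $p(\Pi)\to\sqrt{\Theta_0}/\gamma_0$ in probability, and bounded convergence proves $(i)$.

In case $(ii)$ the variables $\sa^2$, $\sd^2$ and $\sa\sd$ have finite moments of order $\frac32$. The Marcinkiewicz--Zygmund law of large numbers gives $n^{1/3}\Theta\to0$ in probability. So $n^{1/6}p(\Pi)\to\chi\Psi(0)/\gamma_0$ in probability, and this is the stated constant.

It remains to justify taking expectations. By~\cite{BE}, a sum of $n$ independent copies of a centred variable in $L^{3/2}$ has absolute moment $O(n)$ of order $\frac32$. So the deviations of $A$, $B$, $C$ and $m/n$ from their limits have moments $O(n^{-1/2})$ of order $\frac32$. The event that one of them exceeds a small constant has probability $O(n^{-1/2})$ and may be ignored. On its complement we have $C<1$, $S\asymp n$ and $k=v+\sum(1-b_i(s_0))^2\gtrsim n$. There \eqref{eq:pq} and \eqref{eq:dom} give
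\[
 \big(n^{1/6}p(\Pi)\big)^3\lesssim L^3/n+n^{1/2}|\Theta|^{3/2}.
\]
The right side has bounded expectation on this event. This gives uniform integrability and proves $(ii)$.\qed

\subsection{The region $\Theta_0<0$}

\emph{Solving the system.} The function $(1-\alpha)^2/\alpha_2$ decreases strictly in $x$ from $\infty$ to $(1-\rho)^2/A_0<B_0$. For $y$ near $1$, the first equation of \eqref{eq:system} therefore defines a continuous function $x(y)<1$. At $y=1$ we have $\xi=\eta=0$, and in both equations of \eqref{eq:closing} the left side is smaller than the right side. In general these left sides are at least $x/\delta$ and $\alpha/\delta$, respectively.

Let $y$ decrease as long as $x<1$ and $\alpha<\delta$. If this stops at a positive value of $y$, then $x\to1$, or else $\alpha/\delta\to1$ and $\xi\to\infty$. In either case both left sides eventually exceed the right sides. If it continues to $y=0$, then $\alpha,\delta\to0$, $\delta_2=O(\delta)$ and $\alpha_2=O(x^2)$. So $x\gtrsim\sqrt\delta$ and $x/\delta\to\infty$. In the fixed model this last case cannot occur, since $\alpha\gtrsim x$ would contradict $\alpha<\delta$. The intermediate value theorem now gives a solution with $x,y<1$ and $\xi,\eta>0$.

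\smallskip
\emph{Change of measure.} Put $r_1=\xi+\eta$ and $s_1=\xi/r_1$. For $0<s<1$ let
\[
 \mu_s(a,d)=\frac{\lambda_{a,d}\,x^ay^d}{\E[x^{\sa}]\,\E[y^{\sd}]}\cdot\frac{1+a\xi+d\,\xi(1-s)/s}{\delta\,(1+\xi/s)},\qquad \mu=\mu_{s_1}.
\]
Since $1+\xi\alpha=\delta(1+\xi)$, these are probability laws. They have uniformly bounded exponential moments of some positive order. A direct computation from \eqref{eq:system} gives
\begin{equation}\label{eq:drift}
 \E_{\mu_s}[d]-1=\frac{\xi\,\delta_2}{\delta\,s_1(s+\xi)}\,(s_1-s),\qquad \E_\mu[a]=\frac{(1+\xi)\alpha/\delta+\eta}{1+\xi+\eta}<1 .
\end{equation}
The function $h$ is a sum of independent terms,
\[
 h(r,s)=\sum_{i\le n}\big(\log\ell_i+(d_i-a_i)\log(1+rs)-d_i\log(1+r)\big).
\]
With $\ell=1+a\xi+d\eta$ we have
\[
 \E_\mu\Big[\frac d\ell\Big]=\E_\mu\Big[\frac a\ell\Big]+\frac{1-\E_\mu[a]}{1+\xi}=\frac1{1+r_1}.
\]
This says that $(r_1,s_1)$ is a critical point of $\bar h=\E_\mu h/n$. By the averaged form of \eqref{eq:g}, at this point $\bar h<0$ and $\bar h_{rr}>0>\bar h_{ss}$, and the $\mu$-means of $k/n$ and $W/n$ are positive.

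Let $\vartheta=(1+\xi)\E[x^{\sa}]\E[\sd y^{\sd-1}]$. The definition of $\mu$ gives
\[
 \prod_{i\le n}\frac{\lambda_{a_i,d_i}}{\mu(a_i,d_i)}=e^{-h(r_1,s_1)}\,\vartheta^n\,\big(x(1+\xi)\big)^{-m}\Big(\frac{1+\xi}{y(1+r_1)}\Big)^{\sum_{i\le n}(d_i-1)} .
\]
Taking the $\mu$-mean of the logarithm and using Jensen's inequality, we see that $\vartheta\,(x(1+\xi))^{-\rho}\le e^{\bar h(r_1,s_1)}<1$. On $\cE$, all factors on the right except the first are deterministic, by \eqref{eq:closing}. The laws $\lambda$ and $\mu$ have the same support, and the conditioned coordinates have the same means under both. So $\PP_\mu(\cE)/\PP_\lambda(\cE)$ has a positive limit by the local limit theorem. It therefore suffices to show that
\[
 Z_n=n\,p(\Pi)\,e^{-h(r_1,s_1)}
\]
has an expectation under $\PP_\mu(\,\cdot\mid\cE)$ that tends to a finite positive limit.

\smallskip
\emph{Convergence in distribution.} Under this measure the profile is regular in probability, with limit law $\mu$. Moreover $h/n$ tends to $\bar h$ near $(r_1,s_1)$, together with its derivatives. The gradient $\nabla h(r_1,s_1)$ is a sum of independent, identically distributed, centred vectors with finite variance. Such a sum, divided by $\sqrt n$, remains asymptotically normal when a lattice sum with finite variance is conditioned to lie within $O(1)$ of its mean~\cite{Ho}. The Hessian of $\bar h$ is non-singular, so $h$ has a critical point within $O_{\PP}(n^{-1/2})$ of $(r_1,s_1)$. By Lemma~\ref{lem:saddle} this point is $(r_*,s_*)$, and
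\[
 h_*-h(r_1,s_1)=-\frac1{2n}\,\nabla h^{\mathsf T}\,(\nabla^2\bar h)^{-1}\,\nabla h+o_{\PP}(1),
\]
with the derivatives taken at $(r_1,s_1)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:ratio}, $n\,p(\Pi)e^{-h_*}$ tends to a positive constant in probability. Hence $Z_n$ converges in distribution to a positive random variable.

\smallskip
\emph{Uniform integrability.} Let $\cL_s=\prod_{i\le n}\mu_s(a_i,d_i)/\mu(a_i,d_i)$. On $\cE$ we have
\[
 e^{h(\xi/s,s)-h(r_1,s_1)}\lesssim\cL_s/s,
\]
and passing from $\Pi$ to $\Pi^+$ changes $h(\xi/s,s)$ by $O(1)$. Fix a small $\kappa_1>0$. For $|s-s_1|\le\kappa_1$ let $\mathcal A_s$ be the event that $k<\kappa_1n$ or $W(\xi/s,s)<\kappa_1n$. For all other $s$ let $\mathcal A_s$ be the sure event.

Outside $\mathcal A_s$ we have $\hat S\lesssim\sum b_i=D$ at $r=\xi/s$. So the first bound of Lemma~\ref{lem:bound} gives $|I(s)|\lesssim\sqrt n\,e^{h(\xi/s,s)}$. On $\mathcal A_s$ we use the second bound, with $S=O(n^2)$. For $s<1/n$ we use $H(s)\le H(1/n)+O(1)$, which follows from $b_i(s)\le b_i(1/n)/(1-1/n)$. We combine this with the first inequality of \eqref{eq:pq} if $k\ge\kappa_1n$, and with the second if $0\le k<\kappa_1n$. The result is
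\begin{equation}\label{eq:ui}
 Z_n\lesssim\sqrt n\int_{|s-s_1|\le\kappa_1}\cL_s\,ds+n^{O(1)}\Big(\cL_{1/n}+\int_{1/n}^1\cL_s\mathbf 1_{\mathcal A_s}\,ds\Big).
\end{equation}
By Chernoff's bound, $\E_\mu[\cL_s;\mathcal A_s\cap\cE]=\PP_{\mu_s}(\mathcal A_s\cap\cE)$ is exponentially small, uniformly in $s$. For $|s-s_1|>\kappa_1$ this follows from \eqref{eq:drift}. For the other $s$ it holds because $k$ and $W$ are sums of independent terms whose means exceed $2\kappa_1$. So the second term of \eqref{eq:ui} tends to zero in $L^1$.

For the first term, note that $\mu_s/\mu=1+O(|s-s_1|)$ uniformly. Consider any law that dominates $\mu/2$. The sum of the conditioned coordinates of at least $\lfloor n/2\rfloor$ independent samples from it has point probabilities $O(\PP_\mu(\cE))$. To see this, write the law as a mixture with component $\mu$ and apply the local limit theorem. We apply this bound to one half of the sample, and Chernoff's bound with \eqref{eq:drift} to the other half, which we take to be the one that deviates more from its mean. This gives
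\[
 \E_\mu[\cL_s\mid\cE]=\PP_{\mu_s}(\cE)/\PP_\mu(\cE)\lesssim e^{-\kappa n(s-s_1)^2}.
\]
Applying the same point bound to the law proportional to $\mu_s^2/\mu$ gives
\[
 \E_\mu[\cL_s^2\mid\cE]\lesssim e^{O(n(s-s_1)^2)}.
\]
So the part of the first term with $|s-s_1|\le K/\sqrt n$ is bounded in $L^2$ for every $K$. The rest is uniformly small in $L^1$ when $K$ is large. Hence $(Z_n)$ is uniformly integrable, and $(iii)$ follows.\qed

\section{Conclusion\label{sec:conclusion}}

We have determined the asymptotic probability that all drivers park for every regular sequence of tree or mapping profiles. The following questions are not settled here.

\begin{enumerate}
\item Theorem~\ref{thm:exact} is exact for $q(\Pi)$, but the passage to $p(\Pi)$ is only asymptotic. Is there an equally compact exact formula for $p(\Pi)$? A bijective explanation of Theorem~\ref{thm:exact} would also be of interest.

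\item Regularity excludes some boundary cases. Examples are profiles in which $o(n)$ nodes carry a positive share of a bounded second moment, and profiles with $m\sim n$ in which almost every leaf is preferred by at least two drivers. Theorem~\ref{thm:exact} still applies to them when $m\le D$.

\item Theorem~\ref{thm:random} assumes that $\sa$ and $\sd$ are independent and that $\rho<1$. So it does not contain the range $m=n-o(n)$, which is covered for Cayley trees in~\cite{BP}. For dependent types one would have to decide when the analogue of \eqref{eq:system}--\eqref{eq:closing} has a solution.

\item We have studied the event that no driver fails. The law of the number of failing drivers in the critical window is known for Cayley trees~\cite{CC1}. We expect that in general its limit depends only on the pair $(\bar v,\bar\nu)$ of Section~\ref{ssec:a}, which resembles the parameters that Aldous and Limic~\cite{AL} found for the multiplicative coalescent.
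\end{enumerate}

\end{document}
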